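\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Thmint}{Theorem}
\renewcommand{\theThmint}{\Alph{Thmint}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\Cs}{C$^\ast$}
\newcommand{\Ws}{W$^\ast$}
\newcommand{\rc}{\rtimes_{\mathrm r}}
\newcommand{\vnc}{\mathbin{\bar{\rtimes}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tr}{Tr}

\title[Superrigidity of AFD algebras]{Superrigidity of approximately finite dimensional crossed products}
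\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In every uncountable cardinality, we construct a locally finite group all of whose free ergodic probability measure preserving actions are \Ws-superrigid. The crossed products are prime AFD type II$_1$ factors which have a unique Cartan subalgebra and which determine both the group and the action. The free minimal actions of these groups on compact spaces are likewise determined by their \Cs-crossed products. On totally disconnected spaces, they give simple AF-algebras with a unique Cartan subalgebra. For cardinalities up to the continuum, there are such actions on the unit interval and on the Cantor set. No axioms beyond ZFC are used.
\end{abstract}
\maketitle

\section{Introduction}
A separable approximately finite dimensional factor retains no information about how it was constructed. All free ergodic probability measure preserving (pmp) actions of countably infinite amenable groups on standard spaces are orbit equivalent \cite{Dye}, \cite{OW}, \cite{CFW}, and they all produce the same factor \cite{Con}.

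Without separability, the situation changes. Farah--Hathaway--Katsura--Tikuisis \cite{FHKT} used the continuum hypothesis to find an AFD factor whose central sequences are trivial. Suzuki \cite{Suz} obtained much more in ZFC by applying Popa's orthogonality method \cite{Pop83} to iterated wreath products. He constructed prime AFD factors and tensorially prime simple AF-algebras without Cartan subalgebras, and also prime AFD factors which do have a Cartan subalgebra. Assuming Jensen's diamond, Farah--Hirshberg \cite{FH} then built an AFD type II$_1$ factor with trivial fundamental group and no outer automorphisms.

These results exclude decompositions and symmetries. The central question of rigidity theory asks for more, namely whether a group and its action can be recovered from the crossed product. We show that this is possible for AFD factors, even for all free ergodic actions of a single group.

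As in \cite{Suz}, a von Neumann algebra is called \emph{AFD} if some directed union of finite dimensional $\ast$-subalgebras is strongly dense in it, and \emph{AF}-algebras are defined in the same way with the norm topology. Groups are discrete, and probability spaces need not be standard. For each uncountable cardinal $\kappa$, we define in Section \ref{section:group} an explicit locally finite group $G$ of cardinality $\kappa$. The three theorems below refer to this group.

\begin{Thmint}[Corollaries \ref{Cor:Cartan} and \ref{Cor:W}]\label{Thmint:W}
Let $G\curvearrowright X$ be any free ergodic pmp action, and put $M:=L^\infty(X)\vnc G$.
\begin{enumerate}
\item The algebra $M$ is a prime AFD type II$_1$ factor. Every Cartan subalgebra of $M$ is unitarily conjugate to $L^\infty(X)$.
\item Let $H\curvearrowright Y$ be a free ergodic pmp action of an arbitrary group, and let $p\in M$ be a projection. If $L^\infty(Y)\vnc H\cong pMp$, then $p=1$, the groups $H$ and $G$ are isomorphic, and the two actions are conjugate. In particular, the fundamental group of $M$ is trivial.
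\end{enumerate}
\end{Thmint}

For countable groups, the first uniqueness theorem for Cartan subalgebras up to unitary conjugacy is due to Ozawa--Popa \cite{OP}, and the first (virtually) \Ws-superrigid actions were found in \cite{Pet}, \cite{PV}, \cite{Ioa}. The closest precedent for Theorem \ref{Thmint:W} is the theorem of Houdayer--Popa--Vaes \cite{HPV} that all free ergodic pmp actions of certain amalgams $\mathrm{SL}_3(\mathbb Z)\ast_\Sigma\mathrm{SL}_3(\mathbb Z)$ are stably \Ws-superrigid. See \cite{CK}, \cite{AH} for further such groups. All these groups are non-amenable. Property (T) and spectral gap are unavailable for $G$, since its finitely generated subgroups are finite. We know of no earlier \Ws-superrigid action of an infinite amenable group.

There is a topological counterpart. It should be compared with the strong orbit equivalence theorem of Giordano--Putnam--Skau \cite{GPS} and with the non-uniqueness results for Cartan subalgebras of Li--Renault \cite{LR}.

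\begin{Thmint}[Theorems \ref{Thm:Csuper} and \ref{Thm:CCartan}]\label{Thmint:C}
Let $G\curvearrowright X$ be any free minimal action on a compact Hausdorff space, and put $\fA:=C(X)\rc G$.
\begin{enumerate}
\item If $\fA\cong C(Y)\rc H$ for a free action of a group $H$ on a compact Hausdorff space $Y$, then $H\cong G$ and the two actions are topologically conjugate.
\item If $X$ is totally disconnected, then $\fA$ is a simple AF-algebra, and every regular maximal abelian subalgebra of $\fA$ is conjugate to $C(X)$ by a unitary of $\fA$.
\end{enumerate}
\end{Thmint}

The group has to be uncountable, but the spaces can be the classical ones. If $\kappa\leq2^{\aleph_0}$, then $G$ has a free minimal action on the Cantor set and a free ergodic action on $[0,1]$ preserving Lebesgue measure (Lemma \ref{Lem:Cantor}).

The recovery of the group rests on the following measure equivalence rigidity. By contrast, all countably infinite amenable groups are measure equivalent to one another.

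\begin{Thmint}[Theorem \ref{Thm:ME}]\label{Thmint:ME}
If a group $H$ has an ergodic measure equivalence coupling with $G$, then the quotient of $H$ by some finite normal subgroup contains $G$ as a subgroup of finite index.
\end{Thmint}

Following Suzuki, we iterate wreath products, and we exploit the fact that an element of a crossed product has countable support. His proofs rely on malnormal subgroups. We instead make malnormality fail in a controlled way, so that the infinite intersections of conjugates encode an affine space together with a well-ordered basis. We then show that every self-coupling of $G$ preserves this geometry. This follows the outline of Kida's work on mapping class groups \cite{Kid}, with uncountability in place of non-amenability. The passage from self-couplings to arbitrary couplings is Furman's argument \cite{Fur}.

\subsection*{Organization of the paper}
Section \ref{section:pre} fixes conventions. Section \ref{section:group} defines $G$ and computes intersections of its subgroups. Section \ref{section:Cartan} proves Theorem \ref{Thmint:W} (1). Section \ref{section:geometry} is purely combinatorial and recovers the group law from a coset geometry. Section \ref{section:ME} proves Theorems \ref{Thmint:ME} and \ref{Thmint:W} (2). Section \ref{section:C} proves Theorem \ref{Thmint:C}.

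\section{Preliminaries}\label{section:pre}
\subsection*{Notations}
\begin{itemize}
\item We write $\vnc$ for von Neumann algebra crossed products and $\rc$ for reduced \Cs-crossed products. Actions are denoted by $\sigma$. The canonical unitaries are $u_g$ for $G$ and $v_h$ for any other group.
\item The unitary group of $B$ is $U(B)$, and the identity of a group is $e$.
\item For a trace preserving action $G\curvearrowright(N,\tau)$ and $F\subset G$, we let $P_F$ be the projection of $L^2(N\vnc G)$ onto the closed span of $\bigcup_{g\in F}Nu_g$.
\item A subgroup is \emph{virtually contained} in another if one of its finite index subgroups is contained in it.
\end{itemize}
A pmp action on $X$ means a trace preserving action on $L^\infty(X)$. It is free exactly when $L^\infty(X)$ is maximal abelian in the crossed product.

\subsection{Intertwining}\label{subsection:intertwining}
Let $A,B$ be von Neumann subalgebras of a type II$_1$ factor $M$. We write $B\prec_MA$ if there are projections $q\in B$ and $r\in A$, a normal $\ast$-homomorphism $\theta\colon qBq\to rAr$, and a nonzero partial isometry $v\in qMr$ with $bv=v\theta(b)$ for all $b\in qBq$. We use two results of Popa, whose proofs do not require separability.
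\begin{itemize}
\item If $\inf_{b\in U(B)}\sum_{x\in F}\|E_A(xb)\|_2^2>0$ for some finite $F\subset M$, then $B\prec_MA$ (\cite{Pop06b}, Theorem 2.1 and Corollary 2.3).
\item If $A$ and $B$ are Cartan subalgebras and $B\prec_MA$, then they are unitarily conjugate (\cite{Pop06a}, Theorem A.1).
\end{itemize}

\subsection{Regular subalgebras of \Cs-algebras}\label{subsection:regular}
A \emph{normalizer} of $\fB\subset\fA$ is an element $n\in\fA$ with $n\fB n^\ast\cup n^\ast\fB n\subset\fB$. The subalgebra is \emph{regular} if its normalizers span a dense subspace. By Proposition 2.2 of \cite{Suz}, if $\fB$ is abelian and regular and $\pi$ is a representation with $\pi(\fA)''$ finite, then $\pi(\fB)''$ is regular in $\pi(\fA)''$.

\subsection{Couplings}
A \emph{coupling} of groups $\Gamma$ and $H$ is an abelian von Neumann algebra $L^\infty(\Omega)$ with a faithful normal semifinite trace $\fm$, a left action of $\Gamma$ and a right action of $H$. The actions are required to commute, to preserve $\fm$, and to have fundamental domains of finite measure. The coupling is \emph{ergodic} if only scalars are fixed by both actions.

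We speak of projections as subsets of $\Omega$. Thus null sets are empty, and unions, possibly uncountable, are suprema. A map from $\Omega$ to a set $T$ is a partition of $\Omega$ indexed by $T$. If $Z$ is invariant under a subgroup $\Lambda$ of either group, its \emph{$\Lambda$-covolume} is the measure of any fundamental domain of $\Lambda$ in $Z$.

A set is \emph{$\sigma$-finite} if it is a countable union of sets of finite measure. Such a set meets only countably many members of any disjoint family, so countably many translates of a fundamental domain cover it. Consequently:
\begin{equation}\label{eq:sigma}
\text{a $\sigma$-finite set meets $gZ$ for only countably many $g$, if $Z$ is $\sigma$-finite.}
\end{equation}
The same holds for the right action. In particular, no uncountable subgroup preserves a non-empty $\sigma$-finite set.

\section{Iterated wreath products over an affine space and their basic properties}\label{section:group}
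Fix an uncountable cardinal $\kappa$. Let $k$ be the algebraic closure of $\mathbb F_2$, and let $W_0$ be the $k$-vector space with basis $(e_\alpha)_{\alpha<\kappa}$. Let $L_0:=W_0\rtimes k^\times$ be the group of maps $x\mapsto\lambda x+a$. A \emph{line} is an affine line in $W_0$, and a \emph{direction} is a line through $0$. The stabilizer of a direction $d$ is the countable group $\Sigma_d:=d\rtimes k^\times$. We identify $L_0/\Sigma_d$ with the set of lines parallel to $d$.

A non-trivial element of $L_0$ is a homothety or a translation. A homothety preserves exactly the lines through its center, and a translation preserves exactly the lines parallel to it. So the common stabilizer of two distinct lines is a copy of $k^\times$ if they meet, a copy of $k$ if they are parallel, and trivial if they are skew. In each case it has infinite index in the stabilizer of either line.

Each direction is spanned by a unique vector $e_{\alpha_1}+\lambda_2e_{\alpha_2}+\dots+\lambda_re_{\alpha_r}$ with $\alpha_1<\dots<\alpha_r$ and $\lambda_i\in k^\times$. We call $(1,\lambda_2,\dots,\lambda_r)$ its \emph{type}. Sorting the directions by type gives a partition into infinite sets $D_0,D_1,D_2,\ldots$, where $D_0$ corresponds to the type $(1)$.

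\begin{Def}
For $n\geq0$, define recursively
\[I_n:=\bigsqcup_{d\in D_n}L_n/\Sigma_d,\qquad W_{n+1}:=\bigoplus_{I_n}\mathbb Z/2\mathbb Z,\qquad L_{n+1}:=W_{n+1}\rtimes L_n.\]
Put $L:=\bigcup_nL_n$, and let $G$ be the normal closure of $L_0$ in $L$.
\end{Def}

We regard elements of $W_{n+1}$ as finite subsets of $I_n$, write $\delta_v$ for the singleton $\{v\}$, and write $g\cdot w$ for the action of $L_n$. Lines with direction in $D_n$ are points of $I_n$. Let $\pi_n\colon L\to L_n$ be the canonical retraction.

\begin{Lem}\label{Lem:basic}
The group $G$ is locally finite, has cardinality $\kappa$, and has no proper subgroup of finite index. Each $G\cap W_n$ is uncountable.
\end{Lem}
\begin{proof}
Local finiteness passes to extensions and increasing unions, and $\sharp L_0=\sharp L=\kappa$. Conjugates of the divisible group $k^\times$ generate $L_0$ and hence $G$. So $G$ has no non-trivial finite quotient. Finally, $W_0\subset G$, and $G\cap W_{n+1}$ contains the commutators $\delta_d+\delta_{a+d}$ for $d\in D_n$ and $a\in W_0$.
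\end{proof}

\begin{Lem}\label{Lem:orbits}
Let $n\geq0$.
\begin{enumerate}
\item For $g\in L\setminus L_n$, the group $L_n\cap gL_ng^{-1}$ is countable.
\item Let $d\in D_n$. The only finite $\Sigma_d$-orbit in $L_n/L_0$ is $\{L_0\}$, and the only one in $I_n$ is $\{d\}$.
\item Every element of $L\setminus\{e\}$ has infinitely many $G$-conjugates.
\item There are $g_1,g_2,\ldots\in G$ such that the groups $g_iL_ng_i^{-1}$ have pairwise finite intersections.
\end{enumerate}
\end{Lem}
\begin{proof}
Suppose $g=wh$ with $0\neq w\in W_{m+1}$ and $h\in L_m$. Then $L_m\cap gL_mg^{-1}=\Stab_{L_m}(w)$, which is virtually contained in a conjugate of $\Sigma_{d'}$ for some $d'\in D_m$. This gives (1).

(2): Suppose that $gL_0$ has a finite orbit, with $g$ as above and $m<n$. Then $\Sigma_d$ is virtually contained in a conjugate of $\Sigma_{d'}$. Applying $\pi_0$, we see that a finite index subgroup of $\Sigma_d$ preserves a line of direction $d'\neq d$, which is impossible. By the equivariant map $I_n\to L_n/L_0$, a point of $I_n$ with finite orbit must therefore be a line, and so it equals $d$.

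(3): An element with finitely many $G$-conjugates centralizes $G$ by Lemma \ref{Lem:basic}. By (1) it lies in $L_0$, whose center is trivial.

(4): Choose distinct $d_i\in D_n$ and vectors $a_i\notin d_i$, and put $g_i:=\delta_{d_i}+\delta_{a_i+d_i}$. For $i\neq j$, the intersection in question is conjugate to $\Stab_{L_n}(g_i+g_j)$. This group permutes four lines whose common stabilizer is $d_i\cap d_j=\{0\}$.
\end{proof}

We next exhaust $L$ by countable subgroups. For a countably infinite $J\subset\kappa$, let $W_0(J)$ be the span of $(e_\alpha)_{\alpha\in J}$, and put $L_0(J):=W_0(J)\rtimes k^\times$. Recursively, let
\[I_n(J):=\bigsqcup_{d\in D_n,\ d\subset W_0(J)}L_n(J)/\Sigma_d\ \subset I_n,\]
let $W_{n+1}(J)$ consist of the finite subsets of $I_n(J)$, and put $L_{n+1}(J):=W_{n+1}(J)\rtimes L_n(J)$. The group $L(J):=\bigcup_nL_n(J)$ is countable. The assignment $J\mapsto L(J)$ respects increasing unions, and every countable subset of $L$ lies in some $L(J)$.

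The next lemma replaces the malnormality used in \cite{Pop83} and \cite{Suz}.

\begin{Lem}\label{Lem:disjoint}
Let $S:=L(J)$.
\begin{enumerate}
\item Let $g\in L_n\setminus S$. Then $S\cap gSg^{-1}$ is contained in $L_n$. It is virtually contained in $sW_m\Sigma_ds^{-1}$ for some $s\in S$, $m\geq0$ and direction $d\subset W_0(J)$.
\item There is $g\in G$ with $S\cap gSg^{-1}=\{e\}$.
\end{enumerate}
\end{Lem}
\begin{proof}
Write $S_n:=L_n(J)=S\cap L_n$. We start with two observations.

First, let $h\in L_n\setminus S_n$. The stabilizers of points of $I_n(J)$ lie in $S_n$, so $I_n(J)$ and $hI_n(J)$ are disjoint. If $w\in W_{n+1}$ is disjoint from both sets, then $g:=wh$ satisfies
\begin{equation}\label{eq:descent}
S_{n+1}\cap gS_{n+1}g^{-1}=\{s\in S_n\cap hS_nh^{-1}:s\cdot w=w\}.
\end{equation}
Indeed, let $w'\in W_{n+1}(J)$ and $s\in S_n$. Then $w's$ belongs to the left side exactly when $s\in hS_nh^{-1}$ and $w+w'+s\cdot w\subset hI_n(J)$. Such an $s$ preserves both $I_n(J)$ and $hI_n(J)$, so $w+s\cdot w$ is disjoint from both. Hence $w'=0$ and $s\cdot w=w$. Repeated use of \eqref{eq:descent} with $w=0$ shows that $S\cap hSh^{-1}=S_n\cap hS_nh^{-1}$. This is the first assertion of (1).

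Second, we claim that for $v\in I_n$, the group $\Lambda:=\Stab_{S_n}(v)$ lies in an $S_n$-conjugate of some $\Sigma_d$ with $d\subset W_0(J)$. The formula
\[w_n\cdots w_1L_0\mapsto(w_n\cap I_{n-1}(J))\cdots(w_1\cap I_0(J))S_0\qquad(w_i\in W_i)\]
defines an $S_n$-equivariant map $L_n/L_0\to S_n/S_0$. Since $\Lambda$ fixes a point of $L_n/L_0$, we may conjugate within $S_n$ and assume $\Lambda\subset S_0$. Then $\Lambda=\pi_0(\Lambda)$ preserves a line $\ell$. If $\ell\subset W_0(J)$, we are done. If $\ell$ meets $W_0(J)$ in one point, then $\Lambda$ consists of homotheties centered there. If $\ell$ misses $W_0(J)$, then $\Lambda$ consists of translations by vectors of $W_0(J)$ parallel to $\ell$. In both cases $\Lambda$ preserves some line in $W_0(J)$, which proves the claim.

We prove the rest of (1) by induction on $n$. We may multiply $g$ on either side by elements of $S$. For $n=0$, we can take $g$ to be a translation outside $W_0(J)$, and the intersection is $W_0(J)$. Now let $g=wh$ with $w\in W_{n+1}$ and $h\in L_n$. If $h\notin S_n$, we can arrange that $w$ is disjoint from $I_n(J)\cup hI_n(J)$. Then \eqref{eq:descent} and the induction hypothesis apply. If $h\in S_n$, we can arrange that $g=w\neq0$ is disjoint from $I_n(J)$. The intersection is then $W_{n+1}(J)\rtimes\Stab_{S_n}(w)$, and we apply the second observation to any $v\in w$.

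(2): Choose distinct $\alpha,\beta,\gamma\notin J$. Let $h$ be the translation by $e_\alpha$, put $d:=ke_\gamma$, and let $w:=\delta_d+\delta_{e_\beta+d}$. Then $g:=wh\in G$. By \eqref{eq:descent}, $S\cap gSg^{-1}=\{a\in W_0(J):a\cdot w=w\}$, which is trivial.
\end{proof}

\begin{Lem}\label{Lem:Cantor}
If $\kappa\leq2^{\aleph_0}$, then $G$ has a free minimal action on the Cantor set and a free ergodic pmp action on $[0,1]$.
\end{Lem}
\begin{proof}
Embed $\kappa$ into $\{0,1\}^{\mathbb N}$. Truncating the indices to $j$ digits defines linear maps $q_j\colon W_0\to W_0^j:=k^{\{0,1\}^j}$. On each finite dimensional subspace, $q_j$ is injective for large $j$. Let $\mathcal A^j$ be the set of affine subspaces of $W_0^j$, and define countable groups by
\[L_0^j:=W_0^j\rtimes k^\times,\qquad I_n^j:=L_n^j\times_{L_0^j}\mathcal A^j,\qquad L_{n+1}^j:=\Big(\bigoplus_{I_n^j}\mathbb Z/2\mathbb Z\Big)\rtimes L_n^j.\]
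We extend $q_j$ to homomorphisms $L_n\to L_n^j$ recursively, using the maps $I_n\ni g\Sigma_d\mapsto[q_j(g),q_j(d)]\in I_n^j$.

Suppose that each nonzero element of $W_0,\dots,W_n$ has nonzero image for large $j$. Then each $g\in L_n\setminus L_0$ satisfies $q_j(g)\notin L_0^j$ for large $j$. So any two distinct points of $I_n$ have distinct images for large $j$, and the supposition extends to $W_{n+1}$. Thus $G$ embeds into a countable product of countable groups.

Every countable group acts freely on the Cantor set \cite{HM}. Hence $G$ acts freely on a countable product of Cantor sets. A minimal subset is infinite, so it is a Cantor set. Since $G$ is amenable, this subset carries an ergodic invariant probability measure, which is non-atomic by freeness.
\end{proof}

\section{Commuting unitaries and uniqueness of Cartan subalgebras}\label{section:Cartan}
Let $\cH$ consist of the countable subgroups of $G$ and the groups $G\cap gW_n\Sigma_dg^{-1}$, where $g\in L$, $n\geq0$ and $d$ is a direction. A subset of $G$ is \emph{small} if finitely many left cosets of members of $\cH$ cover it. Given a trace preserving action $G\curvearrowright(N,\tau)$, we call a subgroup $\cU\subset U(N\vnc G)$ \emph{confined} if $\inf_{u\in\cU}\|P_Fu\|_2>0$ for some small set $F$.

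The following is our form of the orthogonality method.

\begin{Prop}\label{Prop:confined}
Of any two commuting subgroups of $U(N\vnc G)$, at least one is confined. In particular, abelian subgroups are confined.
\end{Prop}
\begin{proof}
Suppose that $\cU$ is not confined. It suffices to find a countable subgroup $S\subset G$ such that $N\vnc S$ contains the relative commutant of $\cU$.

Call a set \emph{$J$-basic} if it is a finite union of cosets $t(G\cap sW_n\Sigma_ds^{-1})$ with $t\in G\cap L(J)$, $s\in L(J)$ and $d\subset W_0(J)$. There are countably many such sets. For each of them, say $F$, and each $r\geq1$, choose $u\in\cU$ with $\|P_Fu\|_2<1/r$. Enlarge $J$ so that $L(J)$ contains the supports of all the chosen elements. Repeat this countably many times and take the union. We obtain a set $J$, a group $S:=G\cap L(J)$, and a sequence $y_i\in\cU\cap(N\vnc S)$ such that $\|P_Fy_i\|_2\to0$ for every $J$-basic $F$.

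Let $g,h\in G\setminus S$. The set $F:=S\cap hSg^{-1}$ is empty or a left coset of $S\cap gSg^{-1}$ in $S$. By Lemma \ref{Lem:disjoint}, it lies in a $J$-basic set. Comparing supports gives, for $a,b\in N$,
\[|\langle y_iau_g,bu_hy_i\rangle|\leq\|a\|\|b\|\|P_Fy_i\|_2\to0.\]
By linearity and density, $\langle y_ix,xy_i\rangle\to0$ for every $x$ orthogonal to $N\vnc S$. If $z$ commutes with $\cU$, then $x:=z-P_Sz$ commutes with each $y_i$. Hence $x=0$.
\end{proof}

For the rest of this section, $G\curvearrowright X$ is a free ergodic pmp action, $A:=L^\infty(X)$ and $M:=A\vnc G$. The projections $z_\Lambda$ in the next proof are adapted from \cite{HPV}.

\begin{Thm}\label{Thm:uniform}
Let $B\subset M$ be a regular von Neumann subalgebra such that $U(B)$ is confined. Then for every $\epsilon>0$, there is a finite $F\subset G$ with $\|b-P_Fb\|_2<\epsilon$ for all $b\in U(B)$. In particular, $B\prec_MA$.
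\end{Thm}
\begin{proof}
For a subgroup $\Lambda\subset G$, consider the closed subspace
\[K_\Lambda:=\Big\{\xi\in L^2(M):\inf_{F\subset G\text{ finite}}\ \sup_{b\in U(B)}\|(1-P_{F\Lambda})b\xi\|_2=0\Big\}.\]
It is invariant under left multiplication by any unitary $u$ normalizing $B$. To see this, let $\xi\in K_\Lambda$ and $\epsilon>0$, and take $F$ for which the supremum is below $\epsilon$. Choose $x\in M$ with $\|\xi-x\|_2<\epsilon$. Then choose a contraction $u'$ with finite support $F'$ and $\|u-u'\|_2\|x\|<\epsilon$. For $b\in U(B)$ and $b':=u^\ast bu$, the vector $bu\xi=ub'\xi$ is within $4\epsilon$ of $u'P_{F\Lambda}b'\xi$, which is supported in $F'F\Lambda$.

By regularity, $K_\Lambda=L^2(M)z_\Lambda$ for a projection $z_\Lambda\in M$. Since $K_\Lambda$ is also right $A$-invariant, $z_\Lambda\in A'\cap M=A$. The definition gives
\[z_{g\Lambda g^{-1}}=\sigma_g(z_\Lambda),\qquad z_{\Lambda\cap\Lambda'}=z_\Lambda z_{\Lambda'}.\]
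The second formula holds because $F\Lambda\cap F'\Lambda'$ is a finite union of cosets of $\Lambda\cap\Lambda'$.

We next show that $z_\Lambda\neq0$ for some $\Lambda\in\cH$. In the basic construction $\langle M,P_\Lambda\rangle$, we have $\|P_{g\Lambda}b\|_2^2=\Tr(bP_\Lambda b^\ast P_{g\Lambda})$. Since $U(B)$ is confined, there are finitely many $\Lambda_i\in\cH$ such that the closed convex hull of the vectors $\bigoplus_ibP_{\Lambda_i}b^\ast$, $b\in U(B)$, in $\bigoplus_iL^2\langle M,P_{\Lambda_i}\rangle$ does not contain $0$. Its element of least norm commutes with $B$. Taking a spectral projection, we find $\Lambda\in\cH$ and a nonzero projection $f\in B'\cap\langle M,P_\Lambda\rangle$ of finite trace. For $x\in M\subset L^2(M)$ and $b\in U(B)$,
\[\|(1-P_{F\Lambda})bf(x)\|_2\leq\|(1-P_{F\Lambda})f\|_{2,\Tr}\,\|x\|.\]
The right side tends to $0$ as $F$ increases. So $K_\Lambda$ contains the range of $f$.

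Infinitely many translates of a nonzero projection of $A$ cannot be pairwise orthogonal. Suppose that $\Lambda$ is countable, and enlarge it to $S=G\cap L(J)$. Then $z_{S\cap gSg^{-1}}=z_S\sigma_g(z_S)\neq0$ for some $g\notin S$, and $S\cap gSg^{-1}$ lies in some $L_n$ by Lemma \ref{Lem:disjoint}. The other members of $\cH$ also lie in some $L_n$. In either case $z_{G\cap L_n}\neq0$ for some $n$.

Lemma \ref{Lem:orbits} (4) now yields a finite subgroup $\Lambda$ with $z_\Lambda\neq0$. For finite $\Lambda$ we have $z_\Lambda=z_{\{e\}}$. This projection is $G$-invariant, so it equals $1$. Thus $1\in K_{\{e\}}$, as required.
\end{proof}

\begin{Cor}\label{Cor:Cartan}
The algebra $M$ is a prime AFD type II$_1$ factor. For every nonzero projection $p\in A$, each Cartan subalgebra of $pMp$ is unitarily conjugate to $Ap$.
\end{Cor}
\begin{proof}
Consider the algebras $A_0\rtimes F$, where $F\subset G$ is a finite subgroup and $A_0\subset A$ is finite dimensional and $F$-invariant. They form a directed family with dense union, so $M$ is AFD.

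Suppose that $M=M_1\mathbin{\bar\otimes}M_2$ with both factors of type II$_1$. Both are regular. By Proposition \ref{Prop:confined} and Theorem \ref{Thm:uniform}, $M_i\prec_MA$ for some $i$. This is impossible because $A$ is abelian.

The same two results give $B\prec_MA$ for every Cartan subalgebra $B\subset M$, so $B$ is unitarily conjugate to $A$. If $B$ is a Cartan subalgebra of $pMp$, choose a projection $q\in B$ of trace $1/r$ for some integer $r$. Then $Bq$ is a corner of a Cartan subalgebra of $M\cong\mathbb M_r(qMq)$. It is therefore conjugate to a corner of $A$, and by ergodicity to a corner of $Ap$. Thus $B\prec_{pMp}Ap$, and Section \ref{subsection:intertwining} applies.
\end{proof}

\section{Rigidity of a coset geometry}\label{section:geometry}
Let $\cP:=\bigsqcup_{n\geq0}L/L_n$. We say that $gL_n$ has \emph{level} $n$. For a finite tuple $\bx$ in $\cP$, let $G_\bx$ be its stabilizer in $G$, and put
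\[\acl(\bx):=\{y\in\cP:\text{the orbit }G_\bx y\text{ is finite}\}.\]
This is the information that a coupling will be shown to preserve. A coupling does not provide individual permutations of $\cP$, so we express rigidity in terms of relations.

\begin{Def}
The \emph{definable} relations form the smallest class of subsets of the powers $\cP^r$, $r\geq1$, with the following properties. It contains equality and the relations $y\in\acl(\bx)$. It is closed under complements, arbitrary unions, permutations of coordinates, products with $\cP$, and coordinate projections.
\end{Def}

Thus we may use quantifiers, and conjunctions and disjunctions of any size. Since $L$ normalizes $G$, all definable relations are $L$-invariant.

\begin{Prop}\label{Prop:definable}
There is a finite tuple $\bb$ in $\cP$, with trivial stabilizer in $L$, such that $\{(l\bb,lh\bb):l\in L\}$ is definable for every $h\in L$.
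\end{Prop}
\begin{proof}
\emph{Step 1: Inclusion and levels.} We claim that $\acl(x)=\{y:y\supset x\}$. For $x=L_0$, this follows from Lemma \ref{Lem:orbits} (1), as $L_0$ is uncountable. By invariance it holds for all $x$ of level $0$. In general, $G_x$ fixes every coset containing $x$, while $\acl(x)\subset\acl(x_0)$ for every $x_0\subset x$ of level $0$. This proves the claim. So inclusion is definable. Each level is definable as well, by the lengths of descending chains.

\emph{Step 2: Cubes.} An \emph{edge of level $n$} is a pair $(gL_n,g\delta_vL_n)$ with $g\in L$ and $v\in I_n$. The edges make $L_{n+1}/L_n\cong W_{n+1}$ into the cube with coordinate set $I_n$. Two distinct cosets $x,x'$ of level $n$ in a coset $y$ of level $n+1$ form an edge exactly when $\acl(x,x')$ contains no other level $n$ coset inside $y$. To check this, assume $x=L_n$ and $x'=wL_n$ with $w\in W_{n+1}$. If $\sharp w\geq2$, then $\delta_vL_n\in\acl(x,x')$ for each $v\in w$. If $w=\delta_v$, the stabilizer of $(x,x')$ is $\Stab_{L_n}(v)\subset G$. By Lemma \ref{Lem:orbits} (2), only $0$ and $\delta_v$ have finite orbits under it. Thus the set of edges of each level is definable.

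\emph{Step 3: Affine spaces.} As an $L$-set, the set of all edges is $\bigsqcup_dL/\Sigma_d$. The map $g\Sigma_d\mapsto gL_0$ is definable. Indeed, by Lemma \ref{Lem:orbits} (2), it sends $(x,x')$ to the only level $0$ coset inside $x$ which belongs to $\acl(x,x')$. Its fiber over $L_0$ is the set of all lines of $W_0$. We work in this fiber. The descriptions in this step and the next have no parameters, so they apply to all fibers at once.

For distinct lines $\ell,\ell'$, consider the lines whose two components belong to $\acl(\ell,\ell')$. If $\ell$ and $\ell'$ meet, these are the lines through their common point. If they are parallel, we get their parallel class. If they are skew, we get all lines. Call the sets of the first two kinds \emph{pencils}. A pencil of the first kind shares a line with every pencil, whereas distinct parallel classes are disjoint. Hence parallelism and concurrency of lines are definable. Representing points by pairs of concurrent lines, we may use any statement about incidence and parallelism.

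\emph{Step 4: Directions.} The type of the direction of a line is given by its level. Three distinct directions are coplanar exactly when they are the directions of the sides of a triangle. By iteration, the relations $d\subset d_1+\dots+d_r$ are definable.

The directions of type $(1)$ are the $ke_\alpha$. Fix $\lambda\in k\setminus\{0,1\}$. For distinct $\alpha,\beta,\gamma$, there is exactly one direction $d$ of type $(1,\lambda,\lambda)$ in $ke_\alpha+ke_\beta+ke_\gamma$. The direction $(d+ke_\alpha)\cap(ke_\beta+ke_\gamma)$ has type $(1,1)$ exactly when $\alpha$ is the least of the three indices. Quantifying over $\gamma$, we can define the relation $\alpha<\beta$ between $ke_\alpha$ and $ke_\beta$.

By transfinite induction, each $ke_\alpha$ is definable, as the least direction of type $(1)$ different from all $ke_\beta$ with $\beta<\alpha$. An arbitrary direction is the only one of its type in the span of the basis vectors in its support. Therefore the property of having direction $d$ is definable for each $d$.

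\emph{Step 5: The tuple.} Let $\bb$ consist of the lines $ke_0$, $ke_1$ and $e_0+ke_1$. Its stabilizer lies in $L_0$ and fixes the points $0$ and $e_0$, so it is trivial. Its orbit is definable: it consists of the triples of lines in one fiber which have these directions, and in which the last two are distinct and meet the first.

Call a tuple $\bx$ \emph{named} if the orbit $L(\bb,\bx)$ is definable. The unique solution of a definable condition with named parameters is named. In particular, if $h\bb$ and $\bx$ are named, then so is $h\bx$. We show by induction on $n$ that $h\bb$ is named for all $h\in L_n$.

A point $a\in W_0\setminus ke_0$ is the intersection of the line through $0$ with direction $ka$ and the line through $e_0$ with direction $k(a-e_0)$. Any line other than $ke_0$ is determined by one such point and its direction. So all lines of $W_0$ are named. This settles $n=0$.

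Assume the statement for $n$. The edges $(L_n,\delta_vL_n)$ are $L_n$-translates of lines, so they are named. If $v,v'$ are distinct elements of $w\in W_{n+1}$, then $w$ is the only common neighbor of $w+\delta_v$ and $w+\delta_{v'}$ in the cube other than $w+\delta_v+\delta_{v'}$. By induction on $\sharp w$, every coset $wL_n$ is named.

Take skew lines $\ell,\ell'$ with directions in $D_n$, and put $\bc:=(L_n,\delta_\ell L_n,\delta_{\ell'}L_n)$. This tuple has trivial stabilizer. For $w\in W_{n+1}$, both $\bc$ and $w\bc$ are named, and $w\bb$ is the only tuple $\bx$ with $(\bx,w\bc)\in L(\bb,\bc)$. Hence $w\bb$ is named, and so is $wh\bb$ for every $h\in L_n$.
\end{proof}

\section{Classification of couplings and \Ws-superrigidity}\label{section:ME}
We first consider a coupling $\Omega$ of $G$ with itself, not necessarily ergodic.

For $x=gL_n\in\cP$, put $Q_x:=G\cap gW_ng^{-1}$. This abelian group is uncountable by Lemma \ref{Lem:basic}. For $x\neq y$, the group $Q_x\cap Q_y$ is countable. For equal levels this is Lemma \ref{Lem:orbits} (1). For levels $m<n$, the retraction $\pi_m$ is injective on one group and trivial on the other.

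Let $R(x,y)$ be the union of all sets $Z\subset\Omega$ such that $Q_xZQ_y=Z$ and $Z\subset EQ_y$ for some $\sigma$-finite set $E$. Then
\begin{equation}\label{eq:equivariant}
gR(x,y)h^{-1}=R(gx,hy)\qquad(g,h\in G).
\end{equation}

\begin{Lem}\label{Lem:bijection}
For each $x\in\cP$, both $(R(x,y))_{y\in\cP}$ and $(R(y,x))_{y\in\cP}$ are partitions of $\Omega$.
\end{Lem}
\begin{proof}
Let $X$ be a fundamental domain for the right action.

\emph{Disjointness.} Let $Z$ and $Z'$ occur in the definitions of $R(x,y)$ and $R(x,y')$, where $y\neq y'$. For some countable $C\subset G$ we have $Z\cap Z'\subset X(CQ_y\cap CQ_{y'})$, and this set is $\sigma$-finite. As $Z\cap Z'$ is $Q_x$-invariant, it is empty by \eqref{eq:sigma}.

\emph{Covering.} The set $\Omega':=\Omega\setminus\bigcup_yR(x,y)$ is invariant under $Q_x$ on the left and under $G$ on the right. Suppose it is non-empty, and put $X':=X\cap\Omega'$. The group $Q_x$ acts on $X'\cong\Omega'/G$. Let $G$ act trivially on $N:=L^\infty(X')\vnc Q_x$. By the cocycle identity,
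\[U_q:=\sum_{g\in G}v_q1_{X'\cap q^{-1}X'g}\otimes u_g\in N\mathbin{\bar\otimes}(\mathbb C\vnc G)=N\vnc G\]
defines a unitary representation of $Q_x$. It satisfies $\|P_FU_q\|_2^2=\fm(qX'\cap X'F)/\fm(X')$. Proposition \ref{Prop:confined} gives $\delta>0$ and finitely many $g_i\in G$ and $\Lambda_i\in\cH$ with
\[\sum_i\fm(qX'\cap X'g_i\Lambda_i)\geq\delta\qquad(q\in Q_x).\]
In the representation of $Q_x$ on $\bigoplus_iL^2(\Omega'/\Lambda_i)$, the left side equals $\langle q\xi,\eta\rangle$, where $\xi:=\bigoplus_i1_{X'\Lambda_i}$ and $\eta:=\bigoplus_i1_{X'g_i\Lambda_i}$. So the closed convex hull of $Q_x\xi$ contains a nonzero invariant vector. A level set of this vector is a non-empty set $Z\subset\Omega'$ with $Q_xZ\Lambda_i=Z$ and finite $\Lambda_i$-covolume, for some $i$. By \eqref{eq:sigma}, $\Lambda_i$ is uncountable. Hence it contains some $Q_y$ with countable index, and $Z\subset R(x,y)$. This contradicts the choice of $\Omega'$.

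\emph{Symmetry.} Define $R'(x,y)$ like $R(x,y)$, but with the requirement $Z\subset Q_xE$. Exchanging the two actions shows that $(R'(x,y))_x$ is a partition for each $y$. It remains to prove $R=R'$. By symmetry, it is enough to show that $R(x,y)\cap R'(x',y)$ is empty for $x\neq x'$.

Let $Z\subset EQ_y$ and $Z'\subset Q_{x'}E'$ occur in the two definitions. Suppose that $Z\cap Z'$ contains a non-empty set $E_0$ of finite measure. Put $Z_0:=E_0Q_y\subset Z\cap Z'$. If $q\in Q_x$ and $qZ_0$ meets $Z_0$, then $qE_0$ meets $Z'$. By \eqref{eq:sigma}, all such $q$ lie in $Q_x\cap Q_{x'}C$ for one countable set $C$. So they generate a countable subgroup of $Q_x$. Coset representatives for this subgroup give uncountably many disjoint translates of $Z_0$. Each is a non-empty right $Q_y$-invariant subset of $EQ_y$, so each meets $E$. This is impossible, since $E$ is $\sigma$-finite.
\end{proof}

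For tuples of equal length, put $R(\bx,\by):=\bigcap_iR(x_i,y_i)$.

\begin{Lem}\label{Lem:preserve}
If $R(\bx,\by)$ is non-empty, then $\bx$ and $\by$ satisfy the same definable relations.
\end{Lem}
\begin{proof}
This is the usual back-and-forth induction. Equality and projections are handled by Lemma \ref{Lem:bijection}, and the other operations are immediate. It remains to treat $\acl$.

Suppose that $x'\in\acl(\bx)$ and that $R(\bx x',\by y')$ is non-empty. By \eqref{eq:equivariant}, the translates of $Z:=R(\bx,\by)$ by $G/G_\bx$ are disjoint. So $Z$ has finite covolume for $G_\bx$, and therefore also for its finite index subgroup $\Lambda:=G_{\bx x'}$. The sets $R(\bx x',\by y'')$ with $y''\in G_\by y'$ are disjoint left $\Lambda$-invariant subsets of $Z$. They are right translates of one another, so they have the same positive $\Lambda$-covolume. Hence there are finitely many of them, that is, $y'\in\acl(\by)$. The converse is symmetric.
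\end{proof}

\begin{Prop}\label{Prop:self}
Every coupling $\Omega$ of $G$ with itself has a partition $(\Omega_l)_{l\in L}$ with $g\Omega_lh=\Omega_{glh}$ for all $g,h\in G$.
\end{Prop}
\begin{proof}
Take $\bb$ from Proposition \ref{Prop:definable}, and put $\Omega_l:=R(l\bb,\bb)$. The orbit $L\bb$ is definable, so these sets partition $\Omega$ by Lemmas \ref{Lem:bijection} and \ref{Lem:preserve}. Since $L(\bb,h\bb)$ is definable, $\Omega_l$ meets $R(\bx,h\bb)$ only if $\bx=lh\bb$. It follows that $\Omega_l=R(lh\bb,h\bb)$ for all $l,h\in L$. Now \eqref{eq:equivariant} gives $g\Omega_lh=R(gl\bb,h^{-1}\bb)=\Omega_{glh}$.
\end{proof}

The next step is the argument of \cite{Fur}, in the form used for discrete groups in \cite{MS} and \cite{Kid}. We include it because our groups are uncountable.

\begin{Thm}\label{Thm:ME}
Let $\Omega$ be an ergodic coupling of $G$ and a group $H$, with fundamental domains $X_G$ and $X_H$. Then there are a homomorphism $\rho\colon H\to L$ with $G\subset\rho(H)$ and a partition $(\Omega_l)_{l\in\rho(H)}$ of $\Omega$ such that $g\Omega_lh=\Omega_{gl\rho(h)}$ and
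\[\fm(X_G)/\fm(X_H)=\sharp\ker\rho\cdot[\rho(H):G].\]
\end{Thm}
\begin{proof}
The quotient of $\Omega\times\Omega$ by the diagonal action of $H$ is a coupling of $G$ with itself. Proposition \ref{Prop:self} gives an $H$-invariant map $\Phi\colon\Omega\times\Omega\to L$ with $\Phi(g\omega,g'\omega')=g\Phi(\omega,\omega')g'^{-1}$.

Consider the map
\[(\omega_1,\omega_2,\omega_3)\mapsto\Phi(\omega_1,\omega_2)\Phi(\omega_2,\omega_3)\Phi(\omega_1,\omega_3)^{-1}.\]
It is invariant under the diagonal action of $H$ and under $G$ in the second and third variables. The quotient by these actions has finite measure, with fundamental domain $X_H\times X_G\times X_G$. The remaining copy of $G$ preserves this measure and conjugates the values of the map. The distribution of the values is thus a finite atomic measure on $L$ invariant under $G$-conjugation. By Lemma \ref{Lem:orbits} (3), the map is constantly $e$.

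On $X_G\times X_G$, the map $\Phi$ is an ordinary measurable function with countably many values. By Fubini's theorem, there is $\psi\colon X_G\to L$ with $\Phi(x,x')=\psi(x)\psi(x')^{-1}$. Extend $\psi$ to a $G$-equivariant map $\Psi\colon\Omega\to L$. Then $\Phi(\omega,\omega')=\Psi(\omega)\Psi(\omega')^{-1}$ on $\Omega\times\Omega$. Multiplying $\Psi$ on the right by a constant, we may assume that $\Psi^{-1}(e)$ is non-empty.

By the $H$-invariance of $\Phi$, the map $\omega\mapsto\Psi(\omega)^{-1}\Psi(\omega h)$ is a constant $\rho(h)$, and $\rho$ is a homomorphism. The sets $\Omega_l:=\Psi^{-1}(l)$ satisfy $g\Omega_lh=\Omega_{gl\rho(h)}$. By ergodicity, they are non-empty exactly for $l$ in the group $L':=G\rho(H)$. These sets have a common measure $c$, which is finite because their $G$-translates are disjoint. The kernel of $\rho$ preserves $\Omega_e$ and has a fundamental domain in it, so the kernel is finite. Therefore
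\[\fm(X_G)=c\,[L':G],\qquad\fm(X_H)=c\,[L':\rho(H)]/\sharp\ker\rho.\]
In particular, $G\cap\rho(H)$ has finite index in $G$. By Lemma \ref{Lem:basic}, $L'=\rho(H)$.
\end{proof}

\begin{Cor}\label{Cor:W}
Let $G\curvearrowright X$ and $H\curvearrowright Y$ be free ergodic pmp actions, and put $A:=L^\infty(X)$ and $M:=A\vnc G$. Suppose that $pMp=L^\infty(Y)\vnc H$ for a projection $p\in M$. Then $p=1$, and there are $u\in U(M)$ and an isomorphism $\rho\colon H\to G$ with
\[uL^\infty(Y)u^\ast=A,\qquad uv_hu^\ast\in U(A)u_{\rho(h)}\quad(h\in H).\]
In particular, the two actions are conjugate.
\end{Cor}
\begin{proof}
By Corollary \ref{Cor:Cartan}, after a unitary conjugation we have $p\in A$ and $L^\infty(Y)=Ap$. We recall the associated coupling.

For a partial isometry $w\in M$ normalizing $A$, let $[w]$ be the projection of $L^2(M)$ onto the closure of $wA$. By freeness, $w=\sum_gu_ga_g$ for elements $a_g\in A$ with disjoint supports, and $[w]=\sum_g[u_g|a_g|]$. So these projections generate a copy of $A\mathbin{\bar\otimes}\ell^\infty(G)$, with trace $\fm([w])=\tau(w^\ast w)$. Let $\Omega$ be the union of the $[w]$ with $w=wp$. Multiplication on $L^2(M)p$ gives commuting actions $g[w]h=[u_gwv_h]$.

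The set $[p]$ is a fundamental domain for $G$, of measure $\tau(p)$. Choose normalizing partial isometries $w_i=w_ip$ with $\sum_iw_iw_i^\ast=1$. Then $\sum_i[w_i]$ is a fundamental domain for $H$, of measure $1$. The $H$-fixed algebra is $A$, acting by left multiplication. So the coupling is ergodic, and the $H$-saturation of $[w]$ is $ww^\ast$.

By Theorem \ref{Thm:ME}, $\tau(p)$ is an integer. Hence $p=1$, the map $\rho$ is an isomorphism onto $G$, and $\Omega_e$ is a fundamental domain for both groups. Write $\Omega_e=\sum_g[u_gp_g]$ with projections $p_g\in A$. Being a fundamental domain for $G$ gives $\sum_gp_g=1$, and being one for $H$ gives $\sum_g\sigma_g(p_g)=1$. So $u:=\sum_gu_gp_g$ is a unitary normalizing $A$, and $\Omega_e=[u]$. The identity $\Omega_eh=\rho(h)\Omega_e$ reads $[uv_h]=[u_{\rho(h)}u]$, which is the assertion.
\end{proof}

\section{Superrigidity of simple \Cs-crossed products}\label{section:C}
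Let $G\curvearrowright X$ be a free minimal action on a compact Hausdorff space. The algebra $\fA:=C(X)\rc G$ is simple \cite{AS}. Fix an ergodic invariant Radon probability measure on $X$. It has full support, so $\fA\subset M:=A\vnc G$, where $A:=L^\infty(X)$. The action on $A$ is free, since for $g\neq e$ finitely many open sets $O$ with $gO\cap O=\emptyset$ cover $X$.

For a subgroup $S\subset G$, the conditional expectation $E_S\colon M\to A\vnc S$ maps $\fA$ onto $\fA_S:=C(X)\rc S$. We write $E:=E_{\{e\}}$. Both proofs below use Lemma \ref{Lem:disjoint} (2) to pass from measurable information to continuous information.

\begin{Thm}\label{Thm:Csuper}
Suppose that $\fA=C(Y)\rc H$ for a free action on a compact Hausdorff space $Y$. Then $H\cong G$, and the two actions are topologically conjugate.
\end{Thm}
\begin{proof}
As $\fA$ is simple, $H\curvearrowright Y$ is minimal. By freeness and a partition of unity, the trace of $M$ vanishes on $C(Y)v_h$ for $h\neq e$. So $M=L^\infty(Y,\nu)\vnc H$ for an invariant measure $\nu$ of full support. This action is free, and it is ergodic because $M$ is a factor. Take $u$ and $\rho$ from Corollary \ref{Cor:W}. It suffices to show that $uC(Y)u^\ast=C(X)$.

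Write $u=\sum_{s\in S}a_su_s$ for a countable subgroup $S$. Then $\sum_s|a_s|^2=1$. Choose $g=\rho(h)$ with $S\cap gSg^{-1}=\{e\}$, and write $uv_hu^\ast=\omega u_g$ with $\omega\in U(A)$. For $b\in C(Y)$ and $f:=ubu^\ast\in A$, the element $u^\ast f\omega u_gu=bv_h$ belongs to $\fA$. The products $s^{-1}gt$ with $s,t\in S$ are distinct. Hence
\[E(u_sbv_hu_{gt}^\ast)=fc_{s,t},\qquad\text{where }c_{s,t}:=a_s^\ast\omega\sigma_g(a_t).\]
The left side is continuous. Taking $b=1$ shows that $c_{s,t}$ is continuous. So each $c_{s,t}$ belongs to
\[\{c\in C(X):c\,uC(Y)u^\ast\subset C(X)\}.\]
This is a closed $G$-invariant ideal of $C(X)$, and it is nonzero since $\sum_{s,t}|c_{s,t}|^2=1$. By minimality it contains $1$. Thus $uC(Y)u^\ast\subset C(X)$. As $H\cong G$, the same argument applied to $u^\ast$ gives the reverse inclusion.
\end{proof}

\begin{Thm}\label{Thm:CCartan}
Suppose that $X$ is totally disconnected. Then $\fA$ is an AF-algebra. Every regular maximal abelian subalgebra $\fB\subset\fA$ equals $uC(X)u^\ast$ for some $u\in U(\fA)$.
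\end{Thm}
\begin{proof}
Consider the algebras $C(\mathcal O)\rtimes F$, where $F\subset G$ is a finite subgroup which freely permutes a clopen partition $\mathcal O$ of $X$. They form a directed family with dense union, so $\fA$ is an AF-algebra.

By Section \ref{subsection:regular}, $\fB''$ is regular in $M$. By Proposition \ref{Prop:confined} and Theorem \ref{Thm:uniform}, all its elements are supported in one countable subgroup $S$. So $\fB\subset\fA_S$. Choose $g\in G$ with $S\cap gSg^{-1}=\{e\}$.

\emph{Step 1: A compact operator commuting with $\fB$.} Let $\cE\cong C(X,\ell^2(S))$ be the completion of the right $C(X)$-module $\fA_S$ for the inner product $E(\zeta^\ast\eta)$. By regularity, $\fB$ has a normalizer $n$ with $E_S(n^\ast u_g)\neq0$. For $\zeta\in\fA_S$, define
\[T\zeta:=E_S(n\zeta u_g^\ast),\qquad T'\zeta:=E_S(n^\ast\zeta u_g).\]
Both maps have norm at most $\|n\|$ for the \Cs-norm and for the norm of $\cE$. They satisfy $\langle T\zeta,\eta\rangle=\sigma_g(\langle\zeta,T'\eta\rangle)$. Hence $K:=TT'$ is a positive $C(X)$-linear operator on $\cE$. It is nonzero because $T'1\neq0$.

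If $n$ is replaced by a monomial $au_h$, then each of $T,T'$ depends on at most one Fourier coefficient of $\zeta$ and has at most one nonzero coefficient in its value. This follows from $S\cap gSg^{-1}=\{e\}$. So $K$ can be approximated by finite matrices over $C(X)$, in both operator norms simultaneously. In particular, $K$ is a norm continuous field of compact operators on $\ell^2(S)$.

Put $r:=nn^\ast\in\fB$. For $b\in\fB$, we have $rb\,T\zeta=T(n^\ast bn\,\zeta)$ and $n^\ast bn\,T'\zeta=T'(br\zeta)$. So $K$ commutes with left multiplication by the closure of $r\fB$. Since $r^{1/j}n\to n$, both $r^{1/j}K$ and $Kr^{1/j}$ converge to $K$. Therefore $K$ commutes with all of $\fB$.

\emph{Step 2: A joint eigenvector in $\fA$.} Choose $\epsilon>0$ and a non-empty clopen set $O$ over which $f:=1_{(\epsilon,\infty)}(K)$ is a continuous field of projections of constant positive rank. Let $C$ be the abelian \Cs-algebra generated by $f$, $Kf$ and $\fB f$. Its fibers have bounded dimension. Take a point where this dimension is maximal. By functional calculus, the minimal projections of that fiber extend to continuous fields of orthogonal nonzero projections in the nearby fibers. By maximality, they span those fibers. Shrink $O$, and take a continuous unit section $\xi$ of the range of one of these fields. Then
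\[\langle\xi,\xi\rangle=1_O,\qquad K\xi=\xi\lambda,\qquad b\xi=\xi\theta(b)\quad(b\in\fB),\]
where $\lambda\in C(O)$ satisfies $\lambda\geq\epsilon$, and $\theta\colon\fB\to C(O)$ is a $\ast$-homomorphism.

Write $K=K_0+K_1$, where $K_0$ is a finite matrix and $\|K_1\|<\epsilon/2$ in both operator norms. Iterating $\xi=(K_0\xi+K_1\xi)\lambda^{-1}$ gives
\[\xi=\sum_{j\geq0}(K_1^jK_0\xi)\lambda^{-j-1}.\]
As $K_0\xi\in\fA_S$, this series converges in the \Cs-norm. Thus $\xi\in\fA_S$.

\emph{Step 3: Conjugacy of corners.} The element $t:=\xi^\ast\xi$ commutes with $\theta(\fB)$, and $E(t)=1_O$. By freeness, $\|1_{O'}t1_{O'}-1_{O'}\|<1$ for a sufficiently small non-empty clopen set $O'\subset O$. Replacing $\xi$ by $\xi1_{O'}$, we may assume that $t$ is invertible in $1_O\fA1_O$. Then $v:=\xi t^{-1/2}$ satisfies $v^\ast v=1_O$ and $bv=v\theta(b)$. The algebra $vC(O)v^\ast$ commutes with $\fB$, so it lies in $\fB$. With $q:=vv^\ast$, we obtain $vC(O)v^\ast=\fB q$.

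\emph{Step 4: Patching.} No character of $\fB$ vanishes on $nqn^\ast$ for all normalizers $n$. Otherwise a state extending it would vanish on $\fA q\fA$, contradicting simplicity. The normalizer $nq$ identifies the open support of $nqn^\ast$ with an open subset of the spectrum of $\fB q\cong C(O)$. So the spectrum of $\fB$ is totally disconnected.

By compactness, there are finitely many projections $q_i\in\fB$ with sum $1$ and normalizers $n_i$ such that $q_in_iqn_i^\ast$ is invertible in $\fB q_i$. The partial isometries $w_i:=(q_in_iqn_i^\ast)^{-1/2}n_iv$ satisfy
\[w_iw_i^\ast=q_i,\qquad w_i^\ast\fB w_i\subset C(X),\qquad w_iC(X)w_i^\ast\subset\fB.\]
Put $p_i:=w_i^\ast w_i\in C(X)$. Then $\sum_i[p_i]=[1]$ in $K_0(\fA)$. This equality already holds in some $C(\mathcal O)\rtimes F$ with all $p_i\in C(\mathcal O)$. Counting ranks in its simple summands gives partial permutation matrices $x_i$ with $x_ix_i^\ast=p_i$ and $\sum_ix_i^\ast x_i=1$. These normalize $C(X)$. Hence $u:=\sum_iw_ix_i$ is a unitary with $uC(X)u^\ast=\fB$.
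\end{proof}

\end{document}
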